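\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\koba}{\mathsf{k}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\lk}{(\lambda,\kappa)}
\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Visibility: two short proofs]{Visibility with respect to the Kobayashi
distance:\\ short proofs of a criterion and of a\\ Wolff--Denjoy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kobayashi distance, almost-geodesics, visibility, taut submanifolds,
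Wolff--Denjoy theorem}
\subjclass[2020]{Primary: 32F45; Secondary: 32H50, 53C23}

\begin{abstract}
We give a short, direct proof of the Extended Visibility Lemma of
Chandel--Maitra--Sarkar. Multiplying a bound on speed by a bound on time shows
that an almost-geodesic has little Euclidean length near the good part of the
boundary. It therefore cannot cross a spherical shell without meeting a fixed
compact set. No sequence of curves, reparametrization or limit curve is needed.
We also give a short proof of the Wolff--Denjoy theorem of the same authors for
taut weak visibility submanifolds. Here one inequality replaces the separate
arguments for bounded and for unbounded orbits.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{S:intro}

Let $M$ be a bounded, connected, embedded complex submanifold of $\C^d$, for
instance a bounded domain. Write $\koba_M$ for its Kobayashi distance and
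$\kappa_M$ for its Kobayashi--Royden metric, and put
$\bdy M:=\overline{M}\setminus M$ and $\delta_M(z):=\dist(z,\bdy M)$ for
$z\in\C^d$. The symbols $\dist$, $\|\cdot\|$ and $B(p,r)$ refer to the Euclidean
structure, and neighbourhoods are open. Visibility, which Bharali--Zimmer
\cite{BZ} introduced in this setting, asks that nearly shortest curves between
different parts of $\bdy M$ bend into $M$. The purpose of this article is to
simplify the proofs of two theorems of Chandel--Maitra--Sarkar \cite{CMS} about
this property. We begin with the terminology of \cite{BZ,CMS}.

\begin{definition}\label{D:ag}
Let $\lambda\geq1$ and $\kappa>0$. A \emph{$\lk$-almost-geodesic} is an
absolutely continuous curve $\gamma:[a,b]\to M$ such that
$\kappa_M(\gamma(t);\gamma'(t))\leq\lambda$ for almost every $t$ and
\[
\lambda^{-1}|s-t|-\kappa\leq\koba_M(\gamma(s),\gamma(t))\leq\lambda|s-t|+\kappa
\qquad\text{for all } s,t\in[a,b].
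\]
\end{definition}

\begin{definition}\label{D:vis}
Consider the following conditions on $M$.
\begin{itemize}
\item[(i)] Distinct points of $M$ are always joined by some
$\lk$-almost-geodesic.
\item[(ii)] Distinct points $p,q\in\bdy M$ always have neighbourhoods
$V,W\subset\C^d$, with disjoint closures, such that a single compact set
$K\subset M$ meets all $\lk$-almost-geodesics running from $V$ to $W$.
\end{itemize}
One calls $M$ a \emph{visibility submanifold} (or \emph{domain}) if they hold for
all $\lambda\geq1$ and $\kappa>0$, and a \emph{weak visibility submanifold} if
they hold for $\lambda=1$ and all $\kappa>0$.
\end{definition}

The criteria for visibility that concern us balance the growth of the distance
against that of the metric. For a bounded domain $\OM$ and an open set $U$ meeting
$\bdy\OM$, the latter is measured by the non-decreasing function
\[
\MM_{\OM,U}(r):=\sup\big\{1/\kappa_\OM(z;v)\;:\;z\in\OM\cap U,\
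\delta_\OM(z)\leq r,\ \|v\|=1\big\}.
\]
The Goldilocks criterion of \cite[Theorem~1.4]{BZ} allows the distance to grow
logarithmically. Bharali--Maitra \cite[Theorem~1.5]{BM} admitted general rates of
growth. Chandel--Maitra--Sarkar then made the hypotheses local and allowed an
exceptional set. Their theorem is our main subject.

\begin{theorem}[{Extended Visibility Lemma, \cite[Theorem~1.3]{CMS}}]\label{T:EVL}
Let $\OM\subset\C^d$ be a bounded domain and $E\subset\bdy\OM$ a closed set.
Assume that, whenever $p,q\in\bdy\OM$ are distinct, some $p'\in\bdy\OM$ and $r>0$
satisfy
\begin{equation}\label{E:sep}
p\in B(p',r),\qquad q\notin\overline{B(p',r)},\qquad E\cap\bdy B(p',r)=\emptyset.
\end{equation}
Assume also that each point of $\bdy\OM\setminus E$ has a neighbourhood $U$ for
which the following hold, with some $z_0\in\OM$ and some strictly increasing
$\mathcal{C}^1$ function $f:(0,\infty)\to\R$ that tends to $\infty$ at $\infty$:
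\begin{itemize}
\item[$(1)$] $\koba_\OM(z_0,z)\leq f(1/\delta_\OM(z))$ for all $z\in\OM\cap U$;
\item[$(2)$] $\MM_{\OM,U}(r)\to0$ as $r\to0$;
\item[$(3)$] $\displaystyle\int_0^{r_0}\frac{\MM_{\OM,U}(r)}{r^2}\,
f'\Big(\frac1r\Big)\,dr<\infty$ for some $r_0>0$.
\end{itemize}
Then $\OM$ is a visibility domain.
\end{theorem}

The proof in \cite{CMS} starts from a sequence of almost-geodesics that violates
visibility, extracts subarcs lying in one set $U$, and then follows the proof of
\cite[Theorem~1.5]{BM}. That argument, which goes back to \cite{BZ},
reparametrizes each arc about its point farthest from the boundary and passes to a
limit curve by the Arzel\`a--Ascoli theorem. It then proves that the limit is
constant and, by a separate estimate of the tails, that it is not. The criterion
has since been carried over to unbounded domains by Bharali--Zimmer \cite{BZ2} and
to domains in complex manifolds by Masanta \cite{Ma}; as far as we know, the
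underlying scheme has not changed.

Our proof uses none of these steps. It rests on the remark that a
$\lk$-almost-geodesic spends a \emph{total time} of at most $\lambda(2R+\kappa)$
in a Kobayashi ball of radius $R$. This is true however often the curve enters and
leaves $U$, so localization costs nothing, and the compact set $K$ can simply be
written down.

\begin{remark}
The closest earlier argument that we know is due to Nikolov--\"Okten \cite{NO}.
Following ideas of Gehring--Hayman \cite{GH} and of Liu--Wang--Zhou, they bound
the Euclidean length of a curve by cutting it into arcs at successive levels of
$\delta_\OM$. They assume a Dini-smooth boundary and a stronger, global
integrability condition, and their curves have no additive error $\kappa$, so
their estimate does not yield Theorem~\ref{T:EVL}. We also use layers, but we
space them by the values of $f$, and we measure sets of times instead of arcs. The
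principle that summability makes remote geodesics short is familiar from
Karlsson's lemma on Floyd metrics \cite{Ka2}.
\end{remark}

We turn to iteration. The theorem of Wolff and Denjoy on self-maps of the disk was
extended to taut Goldilocks domains in \cite[Theorem~1.10]{BZ}, to taut visibility
domains in \cite[Theorem~1.8]{BM}, and then as follows (see \cite{BZ2,Ma} for later
variants).

\begin{theorem}[{\cite[Theorem~1.14]{CMS}}]\label{T:WD}
Let $M$, as above, be a taut weak visibility submanifold, and let $F:M\to M$ be
holomorphic. Then precisely one of these alternatives occurs:
\begin{itemize}
\item[$(a)$] every orbit of $F$ is relatively compact in $M$;
\item[$(b)$] the iterates $F^n$ converge, uniformly on compact subsets of $M$, to
a constant $\xi\in\bdy M$.
\end{itemize}
\end{theorem}

\begin{remark}
The proofs in \cite{BM,CMS} first show that $\kappa_M$ blows up at the boundary,
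and deduce that boundary-valued limit maps are constant. They then treat
$\koba_M$-unbounded orbits by Karlsson's method \cite{Ka1}, and $\koba_M$-bounded
orbits by a second argument. From that second argument, which originates in
\cite{BZ}, we borrow the idea that a forced passage through a compact set gains a
definite amount of distance. The new point is to use two limit points of the orbit
symmetrically. The gain is then available at \emph{every} large time, and no
distinction of cases remains.
\end{remark}

The article is arranged as follows. Section~\ref{S:prelims} lists the standard
facts that we quote. Theorems~\ref{T:EVL} and~\ref{T:WD} are proved in
Sections~\ref{S:EVL} and~\ref{S:WD}, which are independent of each other. We use no
result of \cite{CMS} or \cite{BM}. The theorems of \cite{CMS} on Gromov
compactifications are a separate matter and are not treated here.

\section{Preliminaries}\label{S:prelims}

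Condition (i) of Definition~\ref{D:vis} is automatic for bounded domains. This is
the only use that we make of the following result.

\begin{result}[{\cite[Proposition~4.4]{BZ}}]\label{R:exist}
In any bounded domain in $\C^d$, and for any $\lambda\geq1$ and $\kappa>0$, every
two points are joined by a $\lk$-almost-geodesic.
\end{result}

The remaining facts are needed only in Section~\ref{S:WD}. A sequence of maps
$g_n:M\to M$ is \emph{compactly divergent} if, for all compact $K,L\subset M$, we
have $g_n(L)\cap K=\emptyset$ for all large $n$.

\begin{result}[{see \cite[Chapters~3 and~5]{Ko} and \cite{Ba}}]\label{R:basic}
Let $M$ be a bounded, connected, embedded complex submanifold of $\C^d$.
\begin{enumerate}
\item $\koba_M$ is a distance that induces the topology of $M$. Holomorphic
self-maps of $M$ increase neither $\koba_M$ nor $\kappa_M$.
\item If $M$ is taut, then each sequence of holomorphic self-maps of $M$ has a
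subsequence that is compactly divergent or converges locally uniformly to a map
$M\to M$.
\end{enumerate}
\end{result}

\section{The Extended Visibility Lemma}\label{S:EVL}

\subsection{Length near the boundary}
For an absolutely continuous curve $\gamma$ and a Borel set $A\subset\C^d$, let
\[
\ell(\gamma;A):=\int_{\gamma^{-1}(A)}\|\gamma'(t)\|\,dt
\]
be the Euclidean length of the part of $\gamma$ that lies in $A$.

\begin{lemma}\label{L:length}
Let $U$, $z_0$ and $f$ be as in Theorem~\ref{T:EVL}, and fix $\lambda\geq1$ and
$\kappa>0$. For each $\epsilon>0$ there is an open set $N\supset U\cap\bdy\OM$
such that $\ell(\gamma;N)\leq\epsilon$ for every $\lk$-almost-geodesic $\gamma$
in $\OM$.
\end{lemma}

\begin{proof}
Write $\MM:=\MM_{\OM,U}$. For large $n$, define $r_n$ by $f(1/r_n)=2^n$; then
$r_n\downarrow0$. As $\MM$ is non-decreasing,
\[
\int_{r_n}^{r_{n-1}}\frac{\MM(r)}{r^2}\,f'\Big(\frac1r\Big)\,dr
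\;\geq\;(2^n-2^{n-1})\,\MM(r_n).
\]
Hence $\sum_n2^n\,\MM(r_n)<\infty$, by $(3)$.

Given $\gamma$, let $T_n$ be the set of $t$ for which $\gamma(t)\in U$ and
$r_{n+1}<\delta_\OM(\gamma(t))\leq r_n$. If $s,t\in T_n$, then by $(1)$ both
$\gamma(s)$ and $\gamma(t)$ lie within Kobayashi distance $2^{n+1}$ of $z_0$, so
$|s-t|\leq\lambda(2^{n+2}+\kappa)$. Thus $T_n$ has measure at most
$\lambda(2^{n+2}+\kappa)$. Also $\|\gamma'\|\leq\lambda\,\MM(r_n)$ almost
everywhere on $T_n$, by the definition of $\MM$. So, for
$N:=\{z\in U:\delta_\OM(z)<r_k\}$,
\[
\ell(\gamma;N)\leq\lambda^2\sum_{n\geq k}(2^{n+2}+\kappa)\,\MM(r_n).
\]
The right-hand side does not depend on $\gamma$, and is at most $\epsilon$ when $k$
is large.
\end{proof}

\subsection{The proof of Theorem~\ref{T:EVL}}

\begin{proof}
By Result~\ref{R:exist}, only condition (ii) of Definition~\ref{D:vis} is at
issue. Fix $\lambda$, $\kappa$ and distinct $p,q\in\bdy\OM$, and take $p'$ and $r$
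as in \eqref{E:sep}. Choose $h>0$ so small that the shell
\[
A:=\{z\in\C^d:r\leq\|z-p'\|\leq r+h\}
\]
misses the compact set $E\cup\{q\}$. Then $V:=B(p',r)$ and
$W:=\C^d\setminus\overline{B(p',r+h)}$ are neighbourhoods of $p$ and $q$ with
disjoint closures.

Cover the compact set $A\cap\bdy\OM$ by neighbourhoods $U_1,\dots,U_m$, $m\geq0$,
of the kind given by the hypothesis. Lemma~\ref{L:length}, with
$\epsilon=h/(m+1)$, provides open sets $N_1,\dots,N_m$ that still cover
$A\cap\bdy\OM$. Therefore
\[
K:=(A\cap\overline{\OM})\setminus(N_1\cup\dots\cup N_m)
\]
is a compact subset of $\OM$. A $\lk$-almost-geodesic $\gamma$ from $V$ to $W$
crosses the shell, so
\[
\ell(\gamma;A)\geq h>m\epsilon\geq\sum_{j=1}^m\ell(\gamma;N_j).
\]
Thus some point of $\gamma$ lies in $A$ and in no $N_j$. That point belongs to $K$.
\end{proof}

\begin{remark}
Hypothesis $(2)$ was not used; it follows from $\sum_n2^n\,\MM(r_n)<\infty$. Nor
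does the shell have to be round. Suppose that, in place of \eqref{E:sep}, the
closed set $E$ is only assumed to be totally disconnected, as in
\cite[Theorem~1.4 and Remark~1.5]{BZ2}. Relatively clopen sets separate the points
of $E$, so $E\cup\{p,q\}$ is the union of disjoint compact sets $P\ni p$ and
$Q\ni q$. Put $u:=\dist(\cdot,P)$ and $h:=\dist(P,Q)/3$. Since $u$ is
$1$-Lipschitz, the proof above applies with $V=\{u<h\}$, $A=\{h\leq u\leq2h\}$ and
$W=\{u>2h\}$.
\end{remark}

\section{A Wolff--Denjoy-type theorem}\label{S:WD}

Throughout this section, $M$ and $F$ are as in Theorem~\ref{T:WD}. For a point
$o\in M$ we write $x_n:=F^n(o)$, $n\geq0$.

\subsection{Preparations}
The first lemma is a routine reformulation of weak visibility. As usual,
$\koba_M(x,K):=\inf_{y\in K}\koba_M(x,y)$.

\begin{lemma}\label{L:K}
For all $\kappa,\epsilon>0$ there is a non-empty compact set
$K=K(\kappa,\epsilon)\subset M$ that meets every $(1,\kappa)$-almost-geodesic whose
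endpoints are at Euclidean distance at least $\epsilon$. It satisfies
\begin{equation}\label{E:gate}
\koba_M(x,y)\geq\koba_M(x,K)+\koba_M(y,K)
\qquad\text{if } x,y\in M \text{ and } \|x-y\|\geq\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(p,q)\in\overline M\times\overline M$ with $\|p-q\|\geq\epsilon$ form a
compact set. Each has a neighbourhood $V\times W$ such that one compact subset of
$M$ meets all $(1,\kappa)$-almost-geodesics from $V$ to $W$. Indeed, this is the
hypothesis if $p,q\in\bdy M$; and if one of the two points lies in $M$, any compact
subset of $M$ having that point in its relative interior will do. Take a finite
subcover, and let $K\neq\emptyset$ contain the corresponding compact sets.

For $0<\tau\leq\kappa$, join $x$ to $y$ by a $(1,\tau)$-almost-geodesic
$\gamma:[a,b]\to M$, as Definition~\ref{D:vis}\,(i) allows. Then $\gamma(t)\in K$
for some $t$, whence
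\[
\koba_M(x,K)+\koba_M(y,K)\leq(t-a+\tau)+(b-t+\tau)\leq\koba_M(x,y)+3\tau.
\]
Now let $\tau\to0$.
\end{proof}

The second lemma is a theorem of Abate \cite{Ab}, and is the only place where
tautness enters. For completeness we prove it by a classical return-time argument;
compare Gottschalk \cite{Go} and Ca{\l}ka \cite{Ca}.

\begin{lemma}\label{L:div}
If $(x_n)$ is not relatively compact in $M$, then $(F^n)$ is compactly divergent.
\end{lemma}

\begin{proof}
Otherwise, by Result~\ref{R:basic}\,(2), a subsequence of $(x_n)$ converges to some
$w\in M$. Choose $r>0$ so that the open $\koba_M$-ball $D$ of radius $2r$ about $w$
is relatively compact in $M$. Let $X$ be the closure of $D\cap\{x_n:n\geq0\}$.
Given $y\in X$, choose $i$ with $\koba_M(y,x_i)<r$, and then $j\geq1$ with
$\koba_M(x_{i+j},w)<r$. It follows that $F^j(y)\in D$. So the open sets
$(F^j)^{-1}(D)$, $j\geq1$, cover the compact set $X$, and for some $J$ those with
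$j\leq J$ already do. After each visit to $D$, the orbit therefore returns to $D$
within $J$ steps. Hence all but finitely many $x_n$ lie in the compact set
$\bigcup_{j=0}^JF^j(\overline D)$, a contradiction.
\end{proof}

The third lemma uses the fact that the lower bound in Definition~\ref{D:ag} is
vacuous on an interval of length at most $\kappa$. This fact is applied to analytic
disks in \cite[Section~6]{CMS}; we apply it directly to the iterates.

\begin{lemma}\label{L:shrink}
If $(F^n)$ is compactly divergent, then $F^n-x_n\to0$ uniformly on compact subsets
of $M$.
\end{lemma}

\begin{proof}
Join $o$ to a given $z\neq o$ by a $(1,1)$-almost-geodesic $\sigma:[0,T]\to M$.
Each $F^n\circ\sigma$ is a $(1,T+1)$-almost-geodesic: it is absolutely continuous,
the upper bounds persist by Result~\ref{R:basic}\,(1), and the lower bound is
vacuous. Given $\epsilon>0$, this curve misses $K(T+1,\epsilon)$ for all large $n$,
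and then $\|F^n(z)-x_n\|<\epsilon$. So $F^n-x_n\to0$ pointwise. These maps are
holomorphic and uniformly bounded, so the convergence is locally uniform by
Montel's theorem.
\end{proof}

\subsection{The proof of Theorem~\ref{T:WD}}

\begin{proof}
Clearly $(a)$ and $(b)$ exclude each other. Suppose that $(a)$ fails for the orbit
$(x_n)$ of $o$. By Lemma~\ref{L:div}, $(F^n)$ is compactly divergent, so all limit
points of $(x_n)$ in the compact set $\overline M$ lie in $\bdy M$. By
Lemma~\ref{L:shrink}, $(b)$ will follow if there is only one of them.

Assume that $\xi\neq\eta$ are limit points. Put $\epsilon:=\|\xi-\eta\|/4$ and
$K:=K(1,\epsilon)$. By Lemma~\ref{L:shrink} and compact divergence, there are
integers $l,m\geq1$ with
\[
F^l(K)\subset B(\xi,\epsilon)\setminus K
\qquad\text{and}\qquad
F^m(K)\subset B(\eta,\epsilon)\setminus K.
\]
Let $c>0$ be the Kobayashi distance between the disjoint compact sets $K$ and
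$F^l(K)\cup F^m(K)$. Put $L:=\max\{l,m\}$ and $a_n:=\koba_M(x_n,K)$.

Let $n\geq L$. The point $x_n$ is at Euclidean distance at least $2\epsilon$ from
$\xi$ or from $\eta$. So, for some $j\in\{l,m\}$, it is at Euclidean distance at
least $\epsilon$ from all of $F^j(K)$. By \eqref{E:gate},
\[
\koba_M(x_{n-j},y)\geq\koba_M(x_n,F^j(y))\geq a_n+c\qquad\text{for all } y\in K.
\]
Thus \emph{every} $n\geq L$ admits a $j\in\{l,m\}$ with $a_n\leq a_{n-j}-c$. Apply
this repeatedly until the index drops below $L$. That takes at least
$\lfloor n/L\rfloor$ steps, so
\[
0\leq a_n\leq\max\{a_0,\dots,a_{L-1}\}-c\,\lfloor n/L\rfloor .
\]
This is impossible for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M.~Abate, \emph{Iteration theory, compactly divergent sequences and
commuting holomorphic maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{18}
(1991), 167--191.

\bibitem{Ba} T.~J.~Barth, \emph{Taut and tight complex manifolds}, Proc. Amer.
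Math. Soc. \textbf{24} (1970), 429--431.

\bibitem{BM} G.~Bharali and A.~Maitra, \emph{A weak notion of visibility, a family
of examples, and Wolff--Denjoy theorems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{22} (2021), 195--240; arXiv:1810.08193.

\bibitem{BZ} G.~Bharali and A.~Zimmer, \emph{Goldilocks domains, a weak notion of
visibility, and applications}, Adv. Math. \textbf{310} (2017), 377--425.

\bibitem{BZ2} G.~Bharali and A.~Zimmer, \emph{Unbounded visibility domains, the end
compactification, and applications}, Trans. Amer. Math. Soc. \textbf{376} (2023),
5949--5988; arXiv:2206.13869.

\bibitem{Ca} A.~Ca{\l}ka, \emph{On conditions under which isometries have bounded
orbits}, Colloq. Math. \textbf{48} (1984), 219--227.

\bibitem{CMS} V.~S.~Chandel, A.~Maitra and A.~D.~Sarkar, \emph{Notions of
visibility with respect to the Kobayashi distance: comparison and applications},
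Ann. Mat. Pura Appl. (4) \textbf{203} (2024), 475--498; arXiv:2111.00549.

\bibitem{GH} F.~W.~Gehring and W.~K.~Hayman, \emph{An inequality in the theory of
conformal mapping}, J. Math. Pures Appl. (9) \textbf{41} (1962), 353--361.

\bibitem{Go} W.~H.~Gottschalk, \emph{Orbit-closure decompositions and almost
periodic properties}, Bull. Amer. Math. Soc. \textbf{50} (1944), 915--919.

\bibitem{Ka1} A.~Karlsson, \emph{Non-expanding maps and Busemann functions},
Ergodic Theory Dynam. Systems \textbf{21} (2001), 1447--1457.

\bibitem{Ka2} A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd
boundary}, Comm. Algebra \textbf{31} (2003), 5361--5376.

\bibitem{Ko} S.~Kobayashi, \emph{Hyperbolic Complex Spaces}, Grundlehren Math.
Wiss. \textbf{318}, Springer, Berlin, 1998.

\bibitem{Ma} R.~Masanta, \emph{Visibility domains relative to the Kobayashi
distance in complex manifolds}, arXiv:2406.09376.

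\bibitem{NO} N.~Nikolov and A.~Y.~\"Okten, \emph{Strongly Goldilocks domains,
quantitative visibility, and applications}, arXiv:2206.08344.

\end{thebibliography}

\end{document}
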